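# Tachyons and supersymmetry in multi-twist Melvin models and flat compactifications

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the classical stability of the type II superstring on a circle twisted by rotations in $N\le4$ planes, the NS-NS dual of $N$ intersecting flux 7-branes. For $N\ge3$ the first tachyon can have arbitrarily large winding number. A sum rule for zero-point energies shows that, at fixed twist angles, every non-supersymmetric model is nevertheless tachyonic below a non-zero critical radius. We compute this radius and bound it, with optimal exponents, by the size of the supersymmetry breaking. The sum rule also proves that every non-supersymmetric orbifold $\mathbb C^4/\mathbb Z_n$ has a tachyon, which settles a conjecture of Narayan. More generally, a flat background is tachyon-free at all scales exactly when each holonomy element fixes a spinor. This forces supersymmetry for flat manifolds of dimension at most seven, but not in dimension eight. We exhibit a smooth compact flat 8-manifold with no Killing spinor, no tachyon at any volume, and vanishing one-loop vacuum energy.

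## 1. Introduction

Melvin backgrounds connect supersymmetric and tachyonic closed string vacua through a family of free-field models. With one twisted plane, the spectrum and the onset of instability are known completely [1,2]. Russo and Tseytlin [3] introduced the string model with twists $b_1,\dots,b_N$ in $N$ planes and found the values that preserve supersymmetry. They solved the case $N=2$ (see also [4]), where the sector of winding number one develops a tachyon at small radius unless the model is supersymmetric.

For $N=3,4$ the first winding sector is stable at all radii for an open set of non-supersymmetric twists. One must then examine all multiples of the twist, as for the twisted sectors of an orbifold. For $\mathbb C^3/\mathbb Z_n$, Armoni, López and Uranga [5] showed that the sign of a difference of characters detects a tachyon, and they computed its group average. Together these facts give a tachyon in every non-supersymmetric $\mathbb C^3/\mathbb Z_n$ model (see also [6]). That argument needs an untwisted direction and fails for four planes. Narayan [7] conjectured, on partly numerical evidence, that a non-supersymmetric type II orbifold $\mathbb C^4/\mathbb Z_n$ always has a twisted tachyon or modulus.

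The same question arises for compact flat manifolds, in connection with Acharya's conjecture that stable Ricci-flat compactifications are supersymmetric [8]. For flat 3-manifolds with cyclic holonomy, ref. [9] found two signs of broken supersymmetry: a tachyon at small radius and a negative one-loop energy at large radius. It also briefly considered higher-dimensional cyclic quotients.

Here we answer the tachyon question for all $N\le4$, for rational and irrational twists, and then for all flat manifolds. At fixed angles $\theta_s=b_sR$ the Melvin model is tachyonic precisely for $R<R_c(\theta)$, where

$$
c\,\delta^2\le R_c^2/\alpha'\le4\,\delta . \tag{1.1}
$$

Here $c>0$ is an absolute constant, and $\delta(\theta)$, defined in (2.2), vanishes exactly for supersymmetric twists. Neither exponent can be improved. The main tool is a sum rule in which the sector $w$ is weighted by $\phi(w)/w$, with $\phi$ the Euler function. It relies on the holonomy group being cyclic, and the conclusion is false for general groups.

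Section 2 finds the lightest state of each winding sector. Section 3 derives the sum rule and (1.1). It also shows that holding $b_s$ rather than $\theta_s$ fixed gives, for $N\ge3$, non-supersymmetric families that are stable at every radius. Section 4 treats orbifolds and general flat manifolds and constructs the eight-dimensional example. Section 5 lists what remains open. The Appendix contains the compactness argument behind the lower bound in (1.1).

## 2. The NS-NS model with $N$ twists

### 2.1. Holonomy and supersymmetry

The background of [3] is

$$
ds^2=-dt^2+dx_i^2+dy^2+\sum_{s=1}^N\big[dr_s^2+r_s^2(d\varphi_s+b_s\,dy)^2\big],\qquad y\equiv y+2\pi R . \tag{2.1}
$$

Put $b_s=0$ for $s>N$ and $\theta=(b_1R,\dots,b_4R)$. The holonomy around the circle is $g=e^{2\pi i\theta\cdot J}\in\mathrm{Spin}(8)$. It depends on $\theta$ modulo the lattice $D_4$ of integer vectors with even sum. Integer vectors with odd sum will be called odd.

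Let $V,S,C$ be the vector and the two spinor representations. The weights of $V$ are $\pm e_s$, and those of $S\oplus C$ are the sixteen vectors $\sigma=(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$. Let $\nu_V,\nu_S,\nu_C$ be the dimensions of the subspaces fixed by $g$. A Killing spinor exists if and only if $\nu_S+\nu_C>0$, or equivalently if

$$
\delta(\theta)\equiv\min_\sigma\|\sigma\cdot\theta\| \tag{2.2}
$$

vanishes. Here $\|x\|$ is the distance from $x$ to $\mathbb Z$.

Shifts by $D_4$, permutations and sign changes at most interchange $S$ and $C$. Taking the nearest point of $D_4$ as origin, we can use them to bring any twist to the domain

$$
\theta_1\ge\theta_2\ge\theta_3\ge\theta_4\ge0,\qquad\theta_1+\theta_2\le1 . \tag{2.3}
$$

The spinor phases $\sigma\cdot\theta$ are $\pm S_a$ and $\pm C_a$, with

$$
\begin{aligned}
2S_1&=\theta_1+\theta_2+\theta_3+\theta_4, &\qquad 2C_1&=\theta_1+\theta_2+\theta_3-\theta_4,\\
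2S_2&=\theta_1+\theta_2-\theta_3-\theta_4, & 2C_2&=\theta_1+\theta_2-\theta_3+\theta_4,\\
2S_3&=\theta_1-\theta_2+\theta_3-\theta_4, & 2C_3&=\theta_1-\theta_2+\theta_3+\theta_4,\\
2S_4&=\theta_1-\theta_2-\theta_3+\theta_4, & 2C_4&=\theta_1-\theta_2-\theta_3-\theta_4 .
\end{aligned} \tag{2.4}
$$

In the domain (2.3) all eight lie in $[-1,1]$, and only $S_4$ and $C_4$ can be negative.

### 2.2. The lightest state in a winding sector

In the sector of winding number $w$ the free fields are twisted by $\gamma=w\theta$. We use the standard spectrum of twisted free fields [1,3,4,7]. With the NSR fermions bosonized, the left- or right-moving energy is

$$
E=\frac12\sum_{s=1}^4\Big[(\gamma_s-n_s)^2+\hat\gamma_s(1-\hat\gamma_s)\Big]-\frac12+N_{\rm osc},\qquad N_{\rm osc}\ge0 , \tag{2.5}
$$

where a hat denotes the fractional part. The GSO projection makes $n$ odd in the NS sector. In the R sector $n\in(\mathbb Z+\frac12)^4$, with a parity condition that we shall not need.

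The squared energy at zero non-compact momentum is

$$
M^2=\frac{w^2R^2}{\alpha'^2}+\frac{(m-\theta\cdot J)^2}{R^2}+\frac2{\alpha'}(E_L+E_R), \tag{2.6}
$$

and level matching equates $E_R-E_L$ with $w(m-\theta\cdot J)$.

In the R sector each square bracket in (2.5) is at least $\frac14$, so $E\ge0$. In the NS sector we use

$$
x^2+\hat x(1-\hat x)\ge|x|,
$$

which is an equality for $|x|\le1$. Define

$$
\Delta(\gamma)=1-\min_{n\ \rm odd}\ \sum_s|\gamma_s-n_s|,\qquad\Delta_+=\max(\Delta,0). \tag{2.7}
$$

A minimizing $n$ has all $|\gamma_s-n_s|\le1$, since otherwise a shift of $n_s$ by 2 would lower the sum. The lowest NS energy is therefore $-\Delta(\gamma)/2$, and every state obeys

$$
M^2\ge\frac{w^2R^2}{\alpha'^2}-\frac2{\alpha'}\Delta_+(w\theta). \tag{2.8}
$$

When $\Delta>0$ the minimizing $n$ is unique, because distinct odd vectors are at distance at least 2 in the norm used in (2.7). Take this NS ground state on both sides, with $m=0$. The two sides carry opposite angular momenta, so $J=0$. The state is level-matched and saturates (2.8).

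Thus the model has a tachyon if and only if $R<R_c(\theta)$, where

$$
R_c^2(\theta)=2\alpha'\,\max_{w\ge1}\frac{\Delta_+(w\theta)}{w^2}. \tag{2.9}
$$

The maximum exists because $\Delta\le1$. What has to be decided is when it is non-zero.

### 2.3. First consequences

In the domain (2.3) a nearest odd vector is $e_1$. For $\theta_1\ge\frac12$ it is a nearest integer vector. For $\theta_1<\frac12$ the origin is nearest, and its parity is changed most cheaply in the largest coordinate. Hence

$$
\Delta=\theta_1-\theta_2-\theta_3-\theta_4=2C_4 . \tag{2.10}
$$

If $\Delta>0$, all the phases (2.4) lie between $C_4$ and $S_1=\theta_1-C_4\le1-C_4$, so $\delta=\Delta/2$. For every twist we therefore have $\Delta_+\le2\delta$. Since $\delta(w\theta)\le w\,\delta(\theta)$, eq. (2.9) gives

$$
R_c^2\le4\alpha'\delta . \tag{2.11}
$$

In particular, supersymmetric models have no tachyons.

For $N\le2$ we have $\theta_3=\theta_4=0$ and $\Delta=2\delta$, so $w=1$ saturates (2.11). This reproduces the condition $b_1-b_2>R/2\alpha'$ of [3]. For $N\ge3$, on the other hand, $\Delta$ is negative on an open set.

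## 3. Tachyons in the higher winding sectors

### 3.1. A sum rule for zero-point energies

Let $\mathcal B(x)=\hat x^2-\hat x+\frac16$ be the periodic Bernoulli function, and define

$$
\mathcal E(\theta)=\frac12\sum_{a=1}^4\big[\mathcal B(S_a)+\mathcal B(C_a)\big]-\sum_{s=1}^4\mathcal B(\theta_s). \tag{3.1}
$$

This is the sum of the chiral Green-Schwarz zero-point energies for fermions in $S$ and in $C$. It is continuous and invariant under the operations used to reach (2.3).

In that domain we can use $\mathcal B(x)=x^2-|x|+\frac16$, valid for $|x|\le1$. The quadratic terms cancel because $\sum S_a^2=\sum C_a^2=\sum\theta_s^2$. We also have $\sum_{a\le3}(S_a+C_a)=3\theta_1+\theta_2+\theta_3$ and $S_4=C_4+\theta_4$. It follows that

$$
\mathcal E=-C_4+\tfrac12\theta_4-\tfrac12|C_4+\theta_4|-\tfrac12|C_4|
=\begin{cases}-\Delta, & \Delta>0,\\[2pt] \min\big(\theta_4,\tfrac12|\Delta|\big), & \Delta\le0.\end{cases} \tag{3.2}
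$$

So $\mathcal E<0$ exactly when $\Delta>0$. Moreover, $\mathcal E=0$ requires $\theta_4=0$ or $C_4=0$, and then $g$ fixes a vector or a spinor.

We average over winding numbers with the weight $\phi(w)/w$:

$$
\langle f(w)\rangle=\lim_{W\to\infty}\frac1W\sum_{w=1}^W\frac{\phi(w)}w\,f(w). \tag{3.3}
$$

In terms of the Möbius function, $\phi(w)/w=\sum_{d|w}\mu(d)/d$. For any real $x$ this gives

$$
\frac1W\sum_{w\le W}\frac{\phi(w)}w\,\mathcal B(wx)=\sum_{d\ge1}\frac{\mu(d)}d\,\frac1W\sum_{k\le W/d}\mathcal B(kdx). \tag{3.4}
$$

The $d$-th term is bounded by $1/(6d^2)$, so the limit can be taken term by term.

The ordinary mean of $\mathcal B(kz)$ over $k$ is zero for irrational $z$, by equidistribution. It equals $1/(6q^2)$ when $z$ has reduced denominator $q$, because $\sum_{k=1}^q\mathcal B(k/q)=1/(6q)$.

The limit of (3.4) therefore vanishes for irrational $x$. If $x$ has reduced denominator $q$, then $dx$ has denominator $q/\gcd(d,q)$, and

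$$
\langle\mathcal B(wx)\rangle=\frac1{6q^2}\sum_{d\ge1}\mu(d)\frac{\gcd(d,q)^2}{d^2}
=\frac1{6q^2}\prod_{p\ \rm prime}\Big(1-\frac{\gcd(p,q)^2}{p^2}\Big). \tag{3.5}
$$

Any prime dividing $q$ makes the product vanish. For $q=1$ the product is $6/\pi^2$. Thus $\langle\mathcal B(wx)\rangle$ equals $1/\pi^2$ for integer $x$ and zero for all other real $x$.

We apply this to each term of (3.1). Each term stands for a pair of opposite weights, so we obtain the sum rule

$$
\boxed{\ \big\langle\mathcal E(w\theta)\big\rangle=\frac{\nu_S+\nu_C-2\nu_V}{4\pi^2}\ } \tag{3.6}
$$

As a check, take $\theta=(\frac12,\frac12,\frac12,0)$, for which $\nu_V=2$ and $\nu_S=\nu_C=0$. Here $\mathcal E(w\theta)=-1$ for $w\equiv2\pmod4$, and it vanishes otherwise. That residue class has weighted density $1/\pi^2$, in agreement with (3.6).

The weight has a modular origin: $\phi(w)/w$ is the fraction of torus sectors $(w,w')$ with $\gcd(w,w')=1$. For rational $x$, (3.5) is a form of the classical fact that the cusp orders of a modular unit, which are given by $\mathcal B$, add up to zero [10].

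### 3.2. Broken supersymmetry implies a tachyon

Suppose that $g$ fixes no spinor and that $\Delta(w\theta)\le0$ for all $w$. By (3.2), every $\mathcal E(w\theta)$ is non-negative. The right side of (3.6) is $-\nu_V/(2\pi^2)$. Both sides must therefore vanish:

$$
\nu_V=0,\qquad\langle\mathcal E(w\theta)\rangle=0 . \tag{3.7}
$$

Now $g$ fixes neither a vector nor a spinor, so (3.2) gives $\mathcal E(\theta)>0$.

Let $A$ be the set of $w$ with $\mathcal E(w\theta)>\frac12\mathcal E(\theta)$. The powers of $g$ are equidistributed in the compact group that they generate, and this inequality defines a non-empty open subset of that group. Hence $A$ has positive lower density. By the Cauchy-Schwarz inequality,

$$
\Big(\frac1W\sum_{w\in A,\,w\le W}1\Big)^2\le\Big(\frac1W\sum_{w\in A,\,w\le W}\frac{\phi(w)}w\Big)\Big(\frac1W\sum_{w\le W}\frac w{\phi(w)}\Big). \tag{3.8}
$$

Since $w/\phi(w)=\sum_{d|w}\mu^2(d)/\phi(d)$, the last factor is at most $\sum_d\mu^2(d)/(d\,\phi(d))<\infty$. So $A$ has positive weight in the average (3.3), and $\langle\mathcal E(w\theta)\rangle>0$. This contradicts (3.7).

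Together with (2.11), we have proved that for every $g\in\mathrm{Spin}(8)$

$$
\boxed{\ \Delta(g^w)\le0\ \text{ for all } w\quad\Longleftrightarrow\quad g\text{ fixes a spinor.}\ } \tag{3.9}
$$

*For any $N\le4$ and any fixed twist angles, the model (2.1) is tachyon-free at all radii if and only if it is supersymmetric.*

### 3.3. The size of the critical radius

The Appendix deduces a uniform version of (3.9). There are absolute constants $K,\kappa>0$ such that every non-supersymmetric twist has a winding number $w$ with

$$
1\le w\le K/\delta(\theta),\qquad\Delta(w\theta)\ge\kappa . \tag{3.10}
$$

Inserting this $w$ in (2.9) gives the lower bound in (1.1), with $c=2\kappa/K^2$. The upper bound is (2.11). In a tachyon-free model, the supersymmetry-breaking scale $\delta/R$ is therefore bounded by a universal multiple of the string scale.

The upper bound is attained by every model with $N\le2$. To test the lower bound, take $\theta=(\frac1k,\frac1k,\frac1k,0)$ with integer $k\ge2$, so that $\delta=1/(2k)$. From (2.7), $\Delta(w\theta)\le0$ for $w\le2k/3$, and $\Delta(w\theta)=3w/k-2$ for $2k/3\le w\le k$. Since $\Delta\le1$ always, the maximum in (2.9) is at $w=k$, and

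$$
R_c^2=2\alpha'/k^2=8\alpha'\delta^2 . \tag{3.11}
$$

Both exponents in (1.1) are thus optimal. The example also shows that no fixed number of winding sectors decides stability for $N\ge3$.

### 3.4. Fixed magnetic fields

One may instead vary $R$ at fixed $b_s$, so that the twist $\theta=Rb$ changes with the radius. Order the fields as $b_1\ge b_2\ge b_3\ge b_4\ge0$ and put $\beta=\sum_sb_s$.

If $b_1>b_2+b_3+b_4$, then $\Delta(Rb)=R(b_1-b_2-b_3-b_4)$ for small $R$. The sector $w=1$ is then tachyonic at small enough radius.

Suppose instead that $b_1\le b_2+b_3+b_4$, and put $x=wR>0$. The distance from $xb$ to $\pm e_s$ in (2.7) is at least $1+x(\beta-2b_s)\ge1$. Every other odd vector has $\sum|n_s|\ge3$ and is at distance at least $3-x\beta$. Hence

$$
\Delta_+(xb)\le\min\big(1,(x\beta-2)_+\big)\le(x\beta)^2/9 . \tag{3.12}
$$

By (2.8), there is no tachyon if $\alpha'\beta^2\le\frac92$. We conclude that

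$$
\text{for }\alpha'\beta^2\le\tfrac92:\qquad\text{no tachyon at any }R\iff b_1\le b_2+b_3+b_4 . \tag{3.13}
$$

The constant $\frac92$ is sharp. For $b=\frac\beta3(1,1,1,0)$ and $R=3/\beta$ one has $\Delta=1$, and this sector is tachyonic as soon as $\alpha'\beta^2>\frac92$.

For $N=2$ the condition (3.13) reduces to the supersymmetric line $b_1=b_2$. For $N\ge3$ it contains an open set of fields, and a generic member breaks supersymmetry at all but a discrete set of radii.

## 4. Orbifolds and general flat backgrounds

### 4.1. The stability criterion

Let space be a complete flat spin manifold $X=\mathbb R^9/\Gamma$, with no $B$-field or discrete torsion. The holonomy, including the spin structure, is a homomorphism $\rho:\Gamma\to\mathrm{Spin}(9)$.

Each $h\ne1$ in $\Gamma$ is a screw motion. It translates by a length $\ell(h)>0$ along a direction $u_h$, and it rotates the transverse space by $\rho(h)\in\mathrm{Spin}(8)$. Before projection, the $h$-twisted sector is that of a Melvin model with $w=1$ and $2\pi R=\ell(h)$. Therefore

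$$
M^2\ge\Big(\frac{\ell(h)}{2\pi\alpha'}\Big)^2-\frac2{\alpha'}\Delta_+\big(\rho(h)\big). \tag{4.1}
$$

We must check that, for $\Delta>0$, the state saturating (4.1) survives the projection by the centralizer of $h$. If $k$ commutes with $h$, its linear part fixes $u_h$. So $\rho(k)$ lies in the same $\mathrm{Spin}(8)$ and commutes with $\rho(h)$. Two commuting elements of a compact simply connected Lie group lie in a common maximal torus. Hence $k$ acts by a rotation $e^{2\pi i\theta'\cdot J}$, together with a motion of the zero modes.

The saturating state is unique, so it does not depend on the choice of that torus. It has $J=0$ and a constant zero-mode wave function. It is therefore invariant under $k$.

Rescaling the metric changes $\ell(h)$ but not $\rho(h)$. Thus $X$ is tachyon-free at all scales exactly when $\Delta(\rho(h))\le0$ for every $h$. Since $\Gamma$ contains the powers of each of its elements, (3.9) turns this into

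$$
\boxed{\ X\text{ is tachyon-free at all scales}\iff\text{each }\rho(h)\text{ fixes some spinor.}\ } \tag{4.2}
$$

If the condition fails, there is a tachyon at every sufficiently small scale. Supersymmetry is the stronger requirement that one spinor be fixed by all the $\rho(h)$.

The same reasoning applies, with $\ell=0$, to orbifolds $\mathbb R^{1,1}\times\mathbb R^8/G$ with finite $G\subset\mathrm{Spin}(8)$. Such an orbifold is tachyon-free if and only if every element of $G$ fixes a spinor.

For a cyclic group, a spinor fixed by the generator is fixed by the whole group. In particular, *every non-supersymmetric type II orbifold $\mathbb C^4/\mathbb Z_n$ has a tachyon*, whether or not the singularity is isolated. This proves the conjecture of [7] in a stronger form, since the alternative of a modulus is never needed.

### 4.2. Manifolds of dimension at most eight

Let $X=\mathbb R\times Y$, with $Y$ a complete flat spin 8-manifold, and let $G\subset\mathrm{Spin}(8)$ be the holonomy group of $Y$. Lower dimensions are included by adding flat directions.

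Each $\rho(h)$ now fixes the vector $u_h\in V$. Its twist therefore has $\theta_4=0$ in (2.3), and $S_a=C_a$. The characters then obey the trigonometric identity used in [5],

$$
\chi_V-\chi_S=\chi_V-\chi_C=16\prod_{a=1}^4\sin\pi C_a . \tag{4.3}
$$

So $\rho(h)$ fixes a spinor if and only if its three characters are equal. Unitary representations with equal characters are isomorphic, and (4.2) becomes

$$
Y\text{ is tachyon-free at all scales}\iff V\cong S\cong C\ \text{ as representations of }G . \tag{4.4}
$$

When (4.4) holds, the number of parallel spinors of each chirality equals the number of parallel vector fields. A manifold of dimension at most seven acquires such a vector field from the added flat direction.

*Thus every non-supersymmetric flat spin manifold of dimension at most seven has a tachyon at small scale, for any holonomy group and any spin structure.* The same proof covers all orbifolds $\mathbb R^7/G$, abelian or not, and all compact flat 8-manifolds with non-zero first Betti number.

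### 4.3. A tachyon-free 8-manifold without Killing spinors

The remaining case does occur. Let $\omega=e^{2\pi i/3}$ and $T=\mathbb C/(\mathbb Z+\omega\mathbb Z)$. The point $a=(1+2\omega)/3$ of $T$ has order three and is fixed by $\omega$. We may therefore let $(j,k)\in\mathbb Z_3\times\mathbb Z_3$ act on the product of four copies of $T$ by

$$
(z_1,z_2,z_3,z_4)\mapsto\big(\omega^jz_1+ka,\ \ \omega^kz_2+ja,\ \ \omega^{j+k}z_3+ja,\ \ \omega^{j-k}z_4+ja\big). \tag{4.5}
$$

For $(j,k)\ne(0,0)$, exactly one of $j,\ k,\ j+k,\ j-k$ vanishes modulo 3. On the corresponding factor the element acts by a non-zero translation. The action is thus free, and the quotient $Y_0$ is a smooth compact flat 8-manifold. The four areas of the tori are arbitrary. Quotients of this type are known in complex geometry as rigid hyperelliptic fourfolds [11,12].

Because the holonomy group has odd order, it lifts uniquely to a homomorphism into $\mathrm{Spin}(8)$. We use the resulting spin structure. Each of the eight non-trivial elements rotates three planes by $\pm2\pi/3$, and its lift of order three is conjugate to $\theta=(\frac13,\frac13,-\frac23,0)$. Hence

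$$
\chi_V=2+6\cos\tfrac{2\pi}3=-1,\qquad\chi_S=\chi_C=8\prod_s\cos\pi\theta_s=-1 . \tag{4.6}
$$

The three characters agree, so (4.4) holds. The number of invariants in each representation is

$$
\tfrac19\big(8+8\cdot(-1)\big)=0 . \tag{4.7}
$$

*Type IIA and type IIB on $\mathbb R^{1,1}\times Y_0$ have no Killing spinor, and they have no tachyon for any values of the four areas.* By section 4.2, eight is the smallest dimension in which a flat manifold can behave in this way.

The linear part of (4.5) is the adjoint action of a subgroup $\mathbb Z_3\times\mathbb Z_3\subset PSU(3)$. The equivalence of $V$, $S$ and $C$ under $PSU(3)$ is known from [13,14]. This linear action also gives a non-supersymmetric tachyon-free orbifold $\mathbb C^4/(\mathbb Z_3\times\mathbb Z_3)$. The orbifold result of section 4.1 therefore does not extend from cyclic to abelian groups.

### 4.4. One-loop vacuum energy

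Let $Y=\mathbb R^8/\Gamma$ be any compact flat 8-manifold satisfying (4.4). In the light-cone Green-Schwarz formulation on $\mathbb R^{1,1}\times Y$, the torus partition function is a sum over commuting pairs $(h,k)$ in $\Gamma$, taken modulo conjugation.

Every such pair fixes a non-zero vector. This vector is $u_h$ if $h\ne1$, it is $u_k$ if $h=1\ne k$, and it is arbitrary if both elements are trivial. Since $V\cong S\cong C$, the pair also fixes a spinor of each chirality. The Green-Schwarz fermions then have zero modes, and the contribution of the pair vanishes. Hence

$$
Z_Y(\tau,\bar\tau)\equiv0 . \tag{4.8}
$$

For flat compactifications of dimension at most eight, the absence of tachyons at all scales thus forces the one-loop vacuum energy to vanish. In particular, it vanishes on the non-supersymmetric manifold $Y_0$ at every volume.

The idea of cancelling each torus sector with a different spinor is due to Kachru, Kumar and Silverstein [15]. It cannot be realized by symmetric toroidal orbifolds of six dimensions [16,17], and the type II constructions of [15,17,18] use asymmetric orbifolds. The manifold $Y_0$ realizes it geometrically, with a decompactification limit, at the price of leaving only two non-compact dimensions.

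## 5. Concluding remarks

The link between tachyons and broken supersymmetry found for $N=2$ in [3] holds for all $N\le4$ at fixed twist angles, although for $N\ge3$ it can depend on very high winding sectors. It extends to all cyclic holonomy groups and to all flat manifolds of dimension at most seven. It fails in dimension eight, where $Y_0$ shows neither of the two signs of instability found in [9]. We have not examined higher loops or non-perturbative decays of $Y_0$, so we do not claim a counterexample to the conjecture of [8].

Three further questions remain open. Our proof of (1.1) gives no numerical value for $c$, and (3.11) shows only that $c\le8$. We have not classified the subgroups of $\mathrm{Spin}(9)$ that satisfy (4.2) without fixing a common spinor. Finally, our results transfer to the T-dual of (2.1) by $R\to\alpha'/R$, but they do not cover the models of [3,4] in which both sets of magnetic parameters are non-zero.

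## Appendix A. A uniform bound on the winding number

Suppose that no constants $K,\kappa$ satisfy (3.10). Then for each $j\ge1$ there is a twist $\theta^{(j)}$, with $\delta_j=\delta(\theta^{(j)})>0$, such that

$$
\Delta(w\theta^{(j)})<1/j\qquad\text{for }1\le w\le j/\delta_j . \tag{A.1}
$$

We shall construct a limiting twist that violates (3.9).

Let $P=\mathbb Z^4\cup(\mathbb Z+\frac12)^4$ be the weight lattice, which is the character group of $\mathbb R^4/D_4$. For $k\ge1$ put $W_{k,j}=\lfloor j^{1/k}/\delta_j\rfloor$. After passing to a diagonal subsequence, we may assume the following for every $\lambda\in P$ and every $k$:

- $\lambda\cdot\theta^{(j)}$ converges in $\mathbb R/\mathbb Z$, to a limit $x(\lambda)$;
- $W_{k,j}\|\lambda\cdot\theta^{(j)}\|$ converges in $[0,\infty]$.

Let $L_k$ be the set of $\lambda$ for which the second limit is finite. These sets are subgroups of $P$, and $L_1\subset L_2\subset\cdots$. Since $P$ is finitely generated, $L_k=L_{k+1}\equiv L$ for some $k$. Put $W_j=W_{k+1,j}$. Because $W_j/W_{k,j}\to0$, we have

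$$
W_j\|\lambda\cdot\theta^{(j)}\|\to\begin{cases}0,&\lambda\in L,\\ \infty,&\lambda\notin L.\end{cases} \tag{A.2}
$$

No spinor weight $\sigma$ belongs to $L$, since $W_j\delta_j\to\infty$.

Consider the mean of $e^{2\pi iw\lambda\cdot\theta^{(j)}}$ over $1\le w\le W_j$. It tends to 1 for $\lambda\in L$. For $\lambda\notin L$ its modulus is at most $1/(2W_j\|\lambda\cdot\theta^{(j)}\|)$, which tends to 0. By Weyl's criterion, the points $w\theta^{(j)}$ become equidistributed in the closed subgroup $H\subset\mathbb R^4/D_4$ annihilated by $L$.

The function $\Delta_+$ is continuous, and by (A.1) its mean over these points tends to zero. Hence $\Delta\le0$ everywhere on $H$. The characters that are trivial on $H$ are exactly the elements of $L$, so $H$ fixes no spinor.

It remains to show that $H$ has a dense cyclic subgroup. Its character group is $P/L$, and $x$ is a homomorphism that vanishes on $L$. Suppose that $r\lambda\in L$ for some integer $r\ge1$, and that $x(\lambda)=0$. Then $\|r\lambda\cdot\theta^{(j)}\|=r\|\lambda\cdot\theta^{(j)}\|$ for large $j$, so $\lambda\in L$. Thus $x$ embeds the finite torsion subgroup of $P/L$ in $\mathbb R/\mathbb Z$, and that subgroup is cyclic. It follows that $H$ is the product of a torus and a finite cyclic group. Such a group is the closure of the powers of a single element $g$.

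This $g$ fixes no spinor, since otherwise $H$ would fix one. Yet $\Delta(g^w)\le0$ for all $w$. This contradicts (3.9) and proves (3.10).
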